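# Pruning the multivariate Loewner recursion: polynomial cost and optimal sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoulas, Gosea and Poussot-Vassal compute the null vector of the $n$-variable Loewner matrix from one-variable Loewner matrices. Their method always needs exponentially many of these in $n$. We show that, on the same data with generic nodes, $2nr^2$ suffice, where $r$ is the tensor-train rank of the null vector. The algorithm is deterministic and is not told $r$. A second polynomial-time algorithm recovers the whole rational function from at most $\Delta+4\sqrt{n\Delta}$ samples, where $\Delta$ is the number of parameters at the ranks of that function. No deterministic algorithm can do with fewer than $\Delta$. For arbitrary nodes the original theorem can fail, and we give an adaptive replacement that is always correct.

## 1. Setting and results

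### 1.1 Setting

Fix $n\ge2$ and degrees $d_1,\dots,d_n\ge1$. Put $k_l=d_l+1$, $k=\max_l k_l$ and $N=k_1\cdots k_n$.

Call a pair of complex polynomials $F=(p,q)$ *reduced* if $p,q$ are coprime and $\max(\deg_{x_l}p,\deg_{x_l}q)=d_l$ for every $l$. Throughout, $H=p/q$ with $F$ reduced.

Each variable $x_l$ has $2k_l$ distinct nodes $\lambda_{l,t},\mu_{l,t}$, where $0\le t\le d_l$. The *tableau* consists of the values of $H$ on the product of these node sets, on which we assume $q\ne0$. For a multi-index $j$ write $\lambda_j=(\lambda_{1,j_1},\dots,\lambda_{n,j_n})$, and define $\mu_j$ likewise. The $N\times N$ Loewner matrix is

$$\mathbb L_{ij}=\frac{H(\mu_i)-H(\lambda_j)}{\prod_l(\mu_{l,i_l}-\lambda_{l,j_l})}.$$

Its kernel contains the vector of barycentric weights

$$c_j=q(\lambda_j)\prod_l\kappa_{l,j_l},\qquad \kappa_{l,t}=\prod_{s\ne t}(\lambda_{l,t}-\lambda_{l,s})^{-1}.\tag{1}$$

Algorithms know the degrees and the nodes, read tableau entries one at a time, and use exact arithmetic. A *solve* computes the null vector of a one-variable Loewner matrix along an axis-parallel line of the tableau. It costs $O(k^3)$ operations.

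Let $K$ be the field generated over $\mathbb Q$ by the coefficients of $F$. The nodes are *generic* if they are algebraically independent over $K$. For each $H$, almost every real or complex choice of nodes is generic.

For $G=q$ or $G=F$, let

$$R_l(G)=\operatorname{span}\{G(a,\cdot):a\in\mathbb C^l\}.$$

Put $r_l=\dim R_l(q)$ and $\rho_l=\dim R_l(F)$, with maxima $r$ and $\rho$. Then $r_0=r_n=\rho_0=1$ and $\rho_n=2$. The $r_l$ are the tensor-train ranks of the vector (1). For either rank sequence $\mathbf s\in\{\mathbf r,\boldsymbol\rho\}$ put

$$\Delta(\mathbf s)=\sum_{l=1}^n s_{l-1}(k_ls_l-s_{l-1}).$$

This is the number of parameters, up to scale, of a tensor train with these ranks [8].

### 1.2 Previous results

The main theorem of Antoulas, Gosea and Poussot-Vassal [1, §5] states that $\ker\mathbb L$ is spanned by a vector assembled recursively from $\sum_{l=0}^{n-1}k_1\cdots k_l$ solves. For equal degrees the stated cost is $\Theta(Nk^2)$. The recursion reads at least $2N-1$ entries, whatever $H$ is.

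The 2026 sequel [2] writes the weights down from values of $q$. It needs separate access to $q$, and it still produces $N$ numbers. The low-rank p-AAA algorithm of Balicki and Gugercin [3] fits weights of low rank, but it is an approximation method that works from the full data tensor. Black-box reconstruction methods such as [4, 5] choose their own evaluation points. Their cost depends on the number of monomials, which can be $N$ even at rank one.

When a tensor itself can be queried, cross interpolation recovers it from $O(nkr^2)$ entries once suitable pivots are known [6, 7]. The pivot searches in those papers are heuristic. Provable learning algorithms are given in [9, 10].

Here $q$ cannot be queried. One can combine these methods with the numerator–denominator separation of Kaltofen and Trager [11]. That gives a randomized polynomial-time algorithm which evaluates $H$ *outside* the tableau. Each value of $q$ then costs an interpolation of degree up to $\sum_l d_l$, so even with known pivots the sample bound is $O(n^2k^2r^2)$.

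The results below stay inside the tableau, remove this extra factor $nk$, and attain the optimal leading constant for recovering $H$.

### 1.3 New results

**Theorem 1 (the null vector).** Let $H$ be arbitrary and the nodes generic.

**(a)** The kernel of $\mathbb L$ is one-dimensional.

**(b)** A deterministic algorithm, not given the ranks, computes matrices $C_l[t]$ of size $r_{l-1}\times r_l$ such that the vector with entries

$$C_1[j_1]\,C_2[j_2]\cdots C_n[j_n]$$

spans $\ker\mathbb L$. It uses at most

$$2\sum_{l=1}^n r_{l-1}r_l\le 2nr^2$$

solves and $O(nkr^3)$ further arithmetic operations. It reads $O(nkr^2)$ entries, and at most $8\Delta(\mathbf r)+1$ if all degrees are equal.

The numerator plays no role in these bounds.

**Theorem 2 (the function).** Let $H$ be arbitrary and the nodes generic. A deterministic algorithm, not given the ranks, computes univariate polynomial matrices $A_l$ of size $\rho_{l-1}\times\rho_l$ with

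$$(p,q)=\text{const}\cdot A_1(x_1)A_2(x_2)\cdots A_n(x_n).$$

It runs in time polynomial in $n,k,\rho$ and uses $\sum_{l=0}^{n-1}\rho_l$ solves. It reads at most

$$\Delta(\boldsymbol\rho)+2\sum_{l=0}^{n-1}\rho_l\ \le\ \Delta(\boldsymbol\rho)+4\sqrt{n\,\Delta(\boldsymbol\rho)}$$

entries. It never uses more solves or more entries than the recursion of [1].

**Theorem 3 (optimality).** Fix a rank sequence that occurs for some $H$. Consider deterministic algorithms that are correct for all functions with these ranks and all generic nodes. Such an algorithm must, on some input, read at least $\Delta(\mathbf r)$ entries to find $\ker\mathbb L$, or at least $\Delta(\boldsymbol\rho)$ entries to find $H$. This holds even if it knows the ranks and has unlimited time.

So Theorem 2 is optimal up to a factor $1+o(1)$ whenever $\Delta(\boldsymbol\rho)/n\to\infty$.

The theorem of [1] is stated without a genericity hypothesis. The next result shows that some such hypothesis is needed, both there and here.

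**Theorem 4 (arbitrary nodes).**

**(a)** For all nodes and all $H$, a deterministic algorithm recovers $H$ from at most $2N-1$ adaptively chosen entries, in time polynomial in $N$.

**(b)** Fix any nodes, and mark $2d_l$ nodes of each variable. There are two functions of the given degrees, with non-proportional weights (1), whose tableaux agree at every point having a marked coordinate. In particular, on every set of nodes the recursion of [1] fails to find the weights of some $H$.

**(c)** The kernel of $\mathbb L$ can have dimension greater than one.

**(d)** On any fixed nodes, a deterministic algorithm that finds the weights of every $H$ with $\rho\le2$ must read at least $(4/3)^n$ entries on some input.

**Example.** The largest example in [1] is

$$\frac{3x_1^3+4x_8+x_{12}+x_{13}x_{14}+x_{15}}{x_1^{10}+x_2^2x_3+x_4+x_5+x_6+x_7x_8+x_9x_{10}x_{11}+x_{13}+\pi x_{16}^3+x_{17}+x_{18}x_{19}-x_{20}}.$$

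(We read $x_{16}^3$ for the printed $x_{13}^3$, as the degrees stated there require.) Here $N=17{,}301{,}504$, and the recursion of [1] uses $16{,}760{,}811$ solves.

For $0<l<20$ we have $r_l=2$, except that $r_l=3$ for $l=2,7,9,10,18$. So Theorem 1 uses at most **194 solves**. Likewise $\rho_l=3$, except that $\rho_l=4$ for $l=2,7,9,10,13,18$. So $\Delta(\boldsymbol\rho)=259$, and Theorem 2 reads at most **387 entries**.

**Scope.** For fixed $H$, a run of either algorithm makes finitely many zero tests on rational functions of the nodes. Theorems 1 and 2 therefore hold for all nodes outside a proper algebraic subset depending on $H$.

For functions of nearly full rank, our arithmetic cost can exceed that of [1]. Interleaving the two methods gives the smaller cost up to a factor of two. We make no claim about rounding errors or noisy data.

## 2. Preliminaries and proof of Theorem 1(a)

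Let $V_l$ be the space of polynomials in $x_{l+1},\dots,x_n$ of degree at most $d_m$ in each $x_m$, and let $V=V_0$. For pairs $f,g$ write $[f,g]=f_1g_2-f_2g_1$. At a tableau point $z$, the equation $[f,F](z)=0$ means $f_1(z)=H(z)f_2(z)$.

**Lemma 1.** A pair $F\in V^2$ is reduced if and only if the map $f\mapsto[f,F]$ on $V^2$ has a one-dimensional kernel. This kernel is then $\mathbb CF$.

*Proof.* Suppose $F$ is reduced and $[f,F]=0$. Coprimality gives $f=gF$ for a polynomial $g$, and the degrees force $g$ to be constant.

Suppose $F\ne0$ is not reduced, and let $F'$ be $F$ divided by its gcd. Then $F'$ has degree less than $d_l$ in some $x_l$, so both $F'$ and $x_lF'$ lie in the kernel. The case $F=0$ is clear. ∎

**Lemma 2.** For generic nodes, $F$ stays reduced in the remaining variables when some variables are fixed at nodes.

*Proof.* By Gauss's lemma, $p$ and $q$ stay coprime over the field of rational functions over $K$ in the fixed variables. Substituting algebraically independent nodes embeds that field in $\mathbb C$. This preserves degrees and coprimality. ∎

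Next we describe $\ker\mathbb L$. Let $\Lambda=\{\lambda_j\}$ and $M=\{\mu_i\}$. Given a vector $c$, define $f\in V^2$ by

$$f_2(\lambda_j)=c_j\Big/\prod_l\kappa_{l,j_l},\qquad f_1(\lambda_j)=H(\lambda_j)f_2(\lambda_j).$$

The Lagrange interpolation formula gives

$$(\mathbb Lc)_i=\frac{H(\mu_i)f_2(\mu_i)-f_1(\mu_i)}{\prod_{l,t}(\mu_{l,i_l}-\lambda_{l,t})}.$$

Hence

$$\ker\mathbb L\cong\{f\in V^2:[f,F]=0\text{ on }\Lambda\cup M\}.\tag{2}$$

**Lemma 3.** Let the nodes be generic, and consider a tableau line in direction $x_l$. If $f$ is a pair of degree at most $d_l$ on this line and $[f,F]$ has $2d_l+1$ zeros on it, then $f$ is a constant multiple of $F$ there.

Consequently, one solve determines $q$ on the line up to a scalar. It needs only the $k_l$ nodes $\lambda_{l,t}$ and any $d_l$ of the nodes $\mu_{l,t}$.

*Proof.* On the line, $[f,F]$ has degree at most $2d_l$, so it vanishes. Apply Lemmas 2 and 1. The second assertion follows from the one-variable form of (2). ∎

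**Proof of Theorem 1(a).** We use the following principle. Suppose the coefficients of a homogeneous linear system are polynomials in algebraically independent parameters. Then specializing the parameters cannot decrease the dimension of the solution space.

Specialize $\mu_{l,0}=\lambda_{l,0}$ for every $l$ in the system on the right of (2). We show by induction on $n$ that its solution space is then one-dimensional. The case $n=1$ is Lemma 3.

For $n>1$, write $\Lambda=\Lambda_1\times\Lambda'$ and $M=M_1\times M'$, and put $a=\lambda_{1,0}$. The set $\Lambda\cup M$ contains $\{a\}\times(\Lambda'\cup M')$. By the induction hypothesis for $F(a,\cdot)$ over $K(a)$, every solution satisfies $[f,F](a,\cdot)\equiv0$. We may therefore add these equations to the system.

In the enlarged system, specialize $M'=\Lambda'$. A solution satisfies $f(a,\cdot)=\gamma F(a,\cdot)$ for a constant $\gamma$, by Lemma 1. For each $y\in\Lambda'$, Lemma 3 gives $f(\cdot,y)=\gamma_yF(\cdot,y)$. Evaluating at $x_1=a$ shows that $\gamma_y=\gamma$. Hence $f=\gamma F$.

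It follows that the original solution space has dimension at most one. It contains $F$. ∎

We also need an inequality for the parameter count.

**Lemma 4.** For $\mathbf s\in\{\mathbf r,\boldsymbol\rho\}$,

$$\Delta(\mathbf s)\ge\frac12\sum_l d_ls_{l-1}s_l\qquad\text{and}\qquad\Delta(\mathbf s)\ge\frac38\sum_l s_{l-1}^2.$$

*Proof.* Interpolation in $x_l$ gives $s_l\le k_ls_{l-1}$ and $s_{l-1}\le k_ls_l$. So $s_{l-1}^2+s_l^2\le(k_l+1/k_l)s_{l-1}s_l$. Since $s_n\ge s_0$,

$$\Delta(\mathbf s)\ge\sum_l\Big(k_ls_{l-1}s_l-\frac{s_{l-1}^2+s_l^2}2\Big)\ge\frac12\sum_l\Big(k_l-\frac1{k_l}\Big)s_{l-1}s_l.$$

Now use $k_l-1/k_l\ge\max(d_l,3k_l/4)$ and $k_ls_l\ge s_{l-1}$. ∎

## 3. The pruned recursion

In Sections 3–5 the nodes are generic.

**A reusable zero test.** Put $\theta_l=(\mu_{l+1,0},\dots,\mu_{n,0})$. Let $K_1$ be generated over $K$ by all nodes other than the $\mu_{m,0}$. By algebraic independence,

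$$g\in K_1[x_{l+1},\dots,x_n]\ \text{ and }\ g(\theta_l)=0\quad\Longrightarrow\quad g\equiv0.\tag{3}$$

Every polynomial we test will have coefficients in $K_1$, so the same point serves for all tests.

**Words and slices.** A *word of level* $l$ is a string $w=w_1\dots w_l$ with $0\le w_m\le d_m$. Its children are the words $wt$. Words of one level are ordered lexicographically.

Let $G$ be $q$ or $F$, with ranks $s_l$. The *slice* at $w$ is $G_w=G(\lambda_w,\cdot)$. If $\ell_{l,t}$ are the Lagrange polynomials of the nodes $\lambda_{l,t}$, then for $w$ of level $l-1$,

$$G_w=\sum_t\ell_{l,t}(x_l)\,G_{wt}.\tag{4}$$

The recursion of [1] performs one solve for every word of level less than $n$.

Call a word $w$ of level $l<n$ *new* if $G_w\notin\operatorname{span}\{G_v:v<w\}$. Words of level $n$ are never new. The slices of level $l$ span $R_l(G)$, so each level $l<n$ has exactly $s_l$ new words.

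**Lemma 5.**

1. The parent of a new word is new.
2. If $wt$ is not new, then $wt'$ is not new for any $t'>t$.

*Proof.* If $G_w=\sum_{v<w}\alpha_vG_v$, then $G_{wt}=\sum_{v<w}\alpha_vG_{vt}$. This proves the first assertion.

For the second, let $wt$ have level $l<n$, and let $E$ be the span of the slices preceding it. Then $E$ is spanned by the $G_{ws}$ with $s<t$, together with the coefficients in $x_l$ of the $G_v$ with $v<w$. These generators and $G_w$ are defined over a field over which $\lambda_{l,t}$ is transcendental. So $G_w(\lambda_{l,t},\cdot)\in E$ implies $G_w(x,\cdot)\in E$ for all $x$. ∎

**The traversal.** We maintain spaces $W_l\subseteq R_l(G)$. Initially $W_l=0$ for $l<n$, while $W_n$ is $\mathbb C$ or $\mathbb C^2$ with its standard basis. We begin by expanding the empty word.

To *expand* a word $w$ of level $l-1$:

1. For $t=0,\dots,d_l$ in turn, *test* whether $G_{wt}\in W_l$. If so, record its coordinates and *prune* $wt$. Otherwise expand $wt$.
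2. Enlarge $W_{l-1}$ to contain $G_w$, by appending one basis element.

By Lemma 5(1) and induction, when a word of level $l<n$ is tested, $W_l$ is the span of all preceding slices. So the expanded words are exactly the new ones, and $k_ls_{l-1}$ words of level $l$ are tested. At all times,

$$f\in W_{l-1}\quad\Longrightarrow\quad f(\lambda_{l,t},\cdot)\in W_l\ \text{ for all }t.\tag{5}$$

We store each basis element of $W_{l-1}$ through the coordinates of these $k_l$ restrictions, padded with zeros as $W_l$ grows. At the end the coordinates form matrices $A_l[t]$ of size $s_{l-1}\times s_l$. By (4),

$$G=\text{const}\cdot A_1(x_1)\cdots A_n(x_n),\qquad A_l(x_l)=\sum_t\ell_{l,t}(x_l)A_l[t].\tag{6}$$

It remains to implement the tests from values of $H$.

## 4. Proof of Theorem 1(b)

We run the traversal on $u=q/q(\lambda_{0\dots0})$, which has the same new words as $q$. The output is $C_l[t]=\kappa_{l,t}A_l[t]$, which is correct by (1) and (6).

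A solve gives $u$ on a line only up to a scalar. So the points where we need $u$ must be connected to one another by few lines. The next lemma provides this connection. It is a grid analogue of rank concentration and cone-closed bases in identity testing [12, 13].

The *leading word* of a nonzero $f\in V_l$ is the lexicographically first $j=j_{l+1}\dots j_n$ with $f(\lambda_j)\ne0$. The leading words of a space are those of its nonzero elements.

**Lemma 6.** At all times, the set of leading words of $W_l$ is closed under replacing one letter by $0$.

*Proof.* The space $W_l$ is defined over the field generated by $K$ and the nodes of $x_1,\dots,x_l$. Let $a\,t\,v$ be a leading word, where the letter $t$ belongs to $x_m$. Put

$$W'=\{f(\lambda_a,\cdot):f\in W_l,\ f(\lambda_{a'},\cdot)\equiv0\text{ for all }a'<a\}.$$

For any letter $s$, the word $a\,s\,v$ is leading for $W_l$ if and only if $s\,v$ is leading for $W'$. The space $W'$ is defined over the field $K'$ generated by $K$ and the nodes of $x_1,\dots,x_{m-1}$.

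Since $t\,v$ is leading for $W'$, the word $v$ is leading for the restriction of $W'$ to $x_m=\lambda_{m,t}$. This is a statement about ranks of evaluation matrices. The remaining nodes are algebraically independent over $K'$, so exchanging $\lambda_{m,t}$ and $\lambda_{m,0}$ preserves these ranks.

Thus $v$ is leading for the restriction of $W'$ to $x_m=\lambda_{m,0}$. This says exactly that $0\,v$ is leading for $W'$. ∎

**Bases.** We keep a basis $b_1,\dots,b_s$ of $W_l$, with coefficients in $K_1$ and distinct leading words $j^1,\dots,j^s$, such that

$$b_a(\lambda_{j^{a'}})=0\qquad\text{for }a'<a.$$

Then $J_l=\{j^1,\dots,j^s\}$ is the set of all leading words of $W_l$. We store the invertible triangular matrix $P_l=(b_a(\lambda_{j^{a'}}))$ and the values $b_a(\theta_l)$. At level $n$ the basis is $\{1\}$ and $J_n$ consists of the empty word.

**The test.** Let $w$ have level $l$. From the values $u_w(\lambda_j)$, $j\in J_l$, solve for the coefficients $\alpha_a$ that make

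$$b=u_w-\sum_a\alpha_ab_a$$

vanish at all these points. Then $u_w\in W_l$ if and only if $b\equiv0$. By (3), this holds if and only if $b(\theta_l)=0$. So the test needs just one more value, $u_w(\theta_l)$.

**Updating the basis.** If the test fails, we expand $w$ and then append $b$ to the basis. (For the empty word, append $u$.) The space $W_l$ does not change while the descendants of $w$ are processed.

After the expansion, each restriction $b(\lambda_{l+1,t},\cdot)$ is a known element of $W_{l+1}$. The leading word of $b$ therefore has the form $t\,j$ with $j\in J_{l+1}$. We find it by evaluating $b$ at these words using $P_{l+1}$, and we update $P_l$ in the same way. No entry is read in this step. The new leading word is not in $J_l$, because $b$ vanishes there.

**Counting solves.** Fix a new word $i$ of level $l-1$. The tests of its children need $u$ only on the lines

$$(\lambda_i,*,\theta_l)\qquad\text{and}\qquad(\lambda_i,*,\lambda_j),\quad j\in J_l.$$

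Since $u$ has no zero on the tableau, one solve gives $u$ on a line as soon as $u$ is known at one tableau point of it.

First consider the line $(\lambda_i,*,\theta_l)$.

- For the all-zero words $i$, we solve these lines in advance, in the order $l=n,\dots,1$. The first passes through $\lambda_{0\dots0}$, where $u=1$. Each later one meets its predecessor.
- For any other $i$, the line passes through $(\lambda_i,\theta_{l-1})$, where $u$ was found when $i$ was tested.

Next consider the lines $(\lambda_i,*,\lambda_j)$. We first obtain $u$ at the point $\lambda_{i0j}$ of such a line.

- Let $j=0\dots0$. If $i$ is all-zero, the value is $1$. Otherwise $W_{l-1}$ was nonzero when $i$ was tested. By Lemma 6, $J_{l-1}$ then contained the all-zero word, so the value is already known.
- Let $j\ne0\dots0$. Replacing a nonzero letter by $0$ gives a word $j'\in J_l$, by Lemma 6. The points $\lambda_{i0j}$ and $\lambda_{i0j'}$ lie on a common tableau line. Treating $j'$ first, we obtain the value with one solve.

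The set $J_l$ only grows, and it has at most $r_l$ elements. So the word $i$ accounts for at most $1+(r_l-1)+r_l=2r_l$ solves. Summing over new words gives $2\sum_l r_{l-1}r_l$.

**Counting entries.** Let every solve in direction $x_m$ use the nodes $\mu_{m,0},\dots,\mu_{m,d_m-1}$. Read the entry at $\lambda_{0\dots0}$ first. Each solve then shares an entry with earlier work, so it reads at most $2d_m$ new ones. The total is $O(nkr^2)$. If all degrees equal $d$, it is at most

$$1+4d\sum_l r_{l-1}r_l\le1+8\Delta(\mathbf r),$$

by Lemma 4.

**Counting operations.** Apart from solves, a test costs $O(r^2)$ operations and a basis update costs $O(kr^2)$. There are at most $nkr$ tests and $nr$ updates, which gives $O(nkr^3)$. ∎

## 5. Proof of Theorem 2

We now run the traversal on $G=F$. The saving comes from reusing the entries read during failed tests.

Put $o_l=(\lambda_{l+1,0},\dots,\lambda_{n,0})$. Let $T_n$ consist of the empty point, and define

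$$T_{l-1}=\{(\lambda_{l,t},z):0\le t\le d_l,\ z\in T_l\}\ \cup\ \{(\mu_{l,t},o_l):1\le t\le d_l\}.$$

Then $o_l\in T_l$ and $|T_0|=2N-1$. Up to relabelling the nodes, the recursion of [1] reads $T_0$, together with one more entry per solve because its Loewner matrices are square.

**Lemma 7.** Let $w$ have level $l$ and let $f\in V_l^2$. If $[f,F_w]$ vanishes on $T_l$, then $f\in\mathbb CF_w$.

*Proof.* For $l=n$ this holds because $F_w$ is a nonzero vector in $\mathbb C^2$. For $l<n$, downward induction gives $f(\lambda_{l+1,t},\cdot)=\gamma_tF_{wt}$ for each $t$. The line $(*,o_{l+1})$ contains $2d_{l+1}+1$ points of $T_l$. By Lemma 3, all the $\gamma_t$ are equal. Now use (4). ∎

We work with the normalized slices $\hat F_w=F_w/q(\lambda_w,o_l)$, which have coefficients in $K_1$. For $l<n$, those of the expanded words form the basis of $W_l$.

### 5.1 The algorithm

For $w$ of level $l$ and $z\in T_l$, define the linear functional

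$$\varepsilon_{w,z}(f)=f_1(z)-H(\lambda_w,z)f_2(z).$$

Let $Q_w$ be the set of $z\in T_l$ for which the entry at $(\lambda_w,z)$ has been read so far. Put

$$C=\{f\in W_l:\varepsilon_{w,z}(f)=0\text{ for all }z\in Q_w\}.$$

**The test of $w$.**

1. While there is a point $z\in T_l$ at which evaluation maps $C$ onto $\mathbb C^2$, read $H(\lambda_w,z)$ and update $Q_w$ and $C$. Each such read lowers $\dim C$ by one.
2. If now $\dim C\ne1$, declare $w$ new. Otherwise let $f$ span $C$.
3. If $l=n$, or if an earlier sibling of $w$ was pruned, prune $w$.
4. Otherwise read the *check value* $H(\lambda_w,\theta_l)$. Prune $w$ if $f_1(\theta_l)=H(\lambda_w,\theta_l)f_2(\theta_l)$, and declare it new if not.

When $w$ is pruned, we record $\hat F_w=f/f_2(o_l)$.

**Correctness of the test.** Suppose $F_w\in W_l$. Then $F_w\in C$ throughout. When step 1 ends, evaluation at each $z\in T_l$ maps $C$ into the line $\mathbb CF_w(z)$. Lemma 7 gives $C=\mathbb CF_w$. So $w$ is pruned with the correct coordinates.

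Conversely, suppose $w$ is pruned. If this happens in step 3, then $F_w\in W_l$, either because $W_n=\mathbb C^2$ or by Lemma 5(2). If it happens in step 4, scale $f$ to have coefficients in $K_1$. Then (3) gives $[f,F_w]\equiv0$. By Lemmas 1 and 2, $F_w\in\mathbb Cf\subseteq W_l$.

**Gluing.** Let $w$ be a new word of level $l-1$ whose children have been processed. The values $H(\lambda_{wt},o_l)$ are computed from the known $\hat F_{wt}$, so they need not be read. We read the $d_l$ entries $H(\lambda_w,\mu_{l,t},o_l)$ with $t\ge1$. One solve then gives the ratios

$$\gamma_t=q(\lambda_{wt},o_l)/q(\lambda_{w0},o_l),$$

and $\hat F_w=\sum_t\gamma_t\,\ell_{l,t}\,\hat F_{wt}$. There is one solve per new word, so $\sum_{l<n}\rho_l$ in all.

### 5.2 The number of entries

**Lemma 8.** Throughout the test of $w$, the functionals $\varepsilon_{w,z}$, $z\in Q_w$, are linearly independent on $W_l$.

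*Proof.* Each read in step 1 preserves independence, so it suffices to consider the start of the test. Entries at points $(\lambda_w,z)$ with $z\in T_l$ can have been read earlier only in step 1 for an ancestor of $w$. If $w$ has level one, there are none.

Otherwise write $w=vt$. For $z\in Q_w$, the point $(\lambda_{l,t},z)$ belonged to $Q_v$ at the end of the test of $v$, and

$$\varepsilon_{v,(\lambda_{l,t},z)}(f)=\varepsilon_{w,z}\big(f(\lambda_{l,t},\cdot)\big).$$

By (5), and because $W_l$ only grows, a linear relation among the $\varepsilon_{w,z}$ on $W_l$ would give a relation among the functionals of $v$ on $W_{l-1}$. This contradicts the statement for $v$, which holds by induction. ∎

Let $w$ be a pruned word of level $l$. Its test ends with $\dim C=1$, so Lemma 8 gives

$$|Q_w|=\dim W_l-1\le\rho_l-1.$$

No entry with prefix $\lambda_w$ is read afterwards.

Every point of $T_0$ either has prefix $\lambda_w$ for a pruned word $w$, or is a gluing point of an expanded word. An expanded word has one gluing point fewer than it has children. The pruned words are the leaves of the explored tree. So the total number of gluing points is the number of pruned words minus one.

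There are $k_l\rho_{l-1}-\rho_l$ pruned words at level $l<n$, and $k_n\rho_{n-1}$ at level $n$. The number of entries read in $T_0$ is therefore at most

$$\sum_{w\text{ pruned}}\rho_{\operatorname{level}(w)}-1=\sum_{l=1}^nk_l\rho_{l-1}\rho_l-\sum_{l=1}^{n-1}\rho_l^2-1=\Delta(\boldsymbol\rho).$$

Check values are read only at new words and at the first pruned child of a new word. So there are at most $2\sum_{l<n}\rho_l$ of them. By the Cauchy–Schwarz inequality and Lemma 4,

$$2\sum_{l<n}\rho_l\le2\sqrt{8n\Delta(\boldsymbol\rho)/3}\le4\sqrt{n\Delta(\boldsymbol\rho)}.$$

Each word of level less than $n$ causes at most one solve and at most one check. This gives the comparison with [1].

### 5.3 Running time

The only nontrivial point is the search in step 1, since $T_l$ is exponentially large. We use the basis propagation of Raz and Shpilka [14].

For $z\in T_l$, let $\beta_z$ be the bilinear form $(f,g)\mapsto[f,g](z)$ on $W_l$. Evaluation at $z$ maps $C$ onto $\mathbb C^2$ exactly when $\beta_z$ is nonzero on $C\times C$. So it suffices to search a set $T_l'\subseteq T_l$ of at most $\rho_l^2$ points whose forms span all the $\beta_z$.

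Take $T_n'=T_n$. By (5), the form at $(\lambda_{l,t},z)$ is the pullback of $\beta_z$ under a linear map $W_{l-1}\to W_l$ that does not depend on $z$. Hence all forms at level $l-1$ are spanned by those at the points $(\lambda_{l,t},z)$ with $z\in T_l'$, together with those at the $d_l$ gluing points. Gaussian elimination extracts $T_{l-1}'$ from these at most $k(\rho^2+1)$ candidates.

Recomputing these sets before each test takes time polynomial in $n,k,\rho$. ∎

## 6. Proof of Theorem 3

Take a function with the given ranks. Let $G=q$ or $G=F$, according to the problem, and write $\mathbf s$ for its ranks and $\Delta=\Delta(\mathbf s)$.

Choose bases of the spaces $R_l(G)$ from $l=n$ downwards, starting with the standard basis. Given the basis at level $l$, we have

$$R_{l-1}(G)\subseteq\mathbb C[x_l]_{\le d_l}\otimes R_l(G)\cong\mathbb C^{k_ls_l}.$$

Fix $s_{l-1}$ coordinates onto which $R_{l-1}(G)$ projects isomorphically. Take the unique basis whose coefficient matrix $A_l$ is the identity in those columns.

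After scaling $F$, we have $G=A_1(x_1)\cdots A_n(x_n)$. The matrices have exactly $\Delta$ coefficients outside their identity blocks. Let $K$ be the coefficient field of the scaled pair.

Replace those $\Delta$ coefficients by numbers $y=(y_1,\dots,y_\Delta)$ that are algebraically independent over $K$. If $G=q$, keep $p$ unchanged. This defines $G^y$ and $H^y$, with three properties.

- The new pair is reduced. By Lemma 1 this amounts to the nonvanishing of a minor, and it holds at the original coefficients.
- The ranks of $G^y$ are exactly $s_l$. They are at least $s_l$ by the same reasoning with minors, and at most $s_l$ by the product form.
- The line $\mathbb CG^y$ determines $y$. Indeed, the rows of $A_{l+1}\cdots A_n$ form a basis of $R_l(G^y)$, so the normalization above recovers every $A_l$.

Choose nodes algebraically independent over $K(y)$. Suppose the algorithm reads fewer than $\Delta$ entries of $H^y$. Let $E$ be the field generated by $K$, the nodes and the values read.

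By comparing transcendence degrees, some $y_i$ is transcendental over $E$. So there is an embedding $\sigma:E(y)\to\mathbb C$ that fixes $E$ and has $\sigma y\ne y$.

The function $H^{\sigma y}$ has the same degrees and ranks, and the nodes are generic for it. It agrees with $H^y$ on every entry read, so the algorithm gives the same output for both. But $G^{\sigma y}\notin\mathbb CG^y$. By Theorem 1(a) if $G=q$, and by Lemma 1 if $G=F$, the correct outputs differ. ∎

## 7. Proof of Theorem 4

**(a)** Let $S$ be a product subgrid of the tableau with $2d_l+1$ nodes in the variable $x_l$. Then $|S|\le N^2$.

Start with $C=V^2$ and go through the points $z\in S$. If evaluation at $z$ maps $C$ onto $\mathbb C^2$, read $H(z)$ and impose $f_1(z)=H(z)f_2(z)$ on $C$. Otherwise skip $z$.

The pair $F$ stays in $C$, and each read lowers $\dim C$ by one. So there are at most $2N-1$ reads. At a skipped point, the image of $C$ is already the line $\mathbb CF(z)$.

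At the end, $[f,F]$ vanishes on all of $S$ for every $f\in C$. It has degree at most $2d_l$ in $x_l$, so it vanishes identically. Lemma 1 gives $C=\mathbb CF$.

**(b)** Split the marked nodes of $x_l$ into two sets of size $d_l$. Let $a_l,b_l$ be the monic polynomials with these roots, and put $D_l=\operatorname{diag}(a_l,b_l)$. Let $B_0,\dots,B_n$ be $2\times2$ matrices whose entries are algebraically independent over the field generated by the nodes. Define

$$\Pi=\begin{pmatrix}p&q\\p'&q'\end{pmatrix}=B_0D_1(x_1)B_1\cdots D_n(x_n)B_n.$$

Then $\det\Pi$ is a nonzero constant times $\prod_l a_lb_l$.

At a tableau point, every $D_l$ is a nonzero matrix. So each entry of $\Pi$ at that point is a nonzero polynomial in the entries of the $B_l$, and hence is nonzero. The coefficient of $\prod_l x_l^{d_l}$ in $\Pi$ is $B_0\cdots B_n$, so every entry of $\Pi$ has full degree in each variable.

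A common factor of a row or a column divides $\det\Pi$. Every nonconstant divisor of $\det\Pi$ vanishes at some tableau point, so there is no such factor. Thus both rows are reduced, and $q,q'$ are not proportional.

The difference $p/q-p'/q'=\det\Pi/(qq')$ vanishes at every tableau point with a marked coordinate.

Finally, since $k_l\le2d_l$, we may mark all the $\lambda$-nodes. Every entry read by the recursion of [1] has at least $n-1\ge1$ coordinates that are $\lambda$-nodes. So the recursion sees the same data for both functions.

**(c)** Take $H=x_1-x_2$, with the same nodes in both variables. Exchanging the two variables in both the row and the column indices changes the sign of $\mathbb L$. So $\mathbb L$ maps the three-dimensional space of symmetric $2\times2$ arrays into the one-dimensional space of antisymmetric ones. Hence $\dim\ker\mathbb L\ge2$.

**(d)** Answer $1$ to every query, and suppose the algorithm stops after fewer than $(4/3)^n$ reads.

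Independently for each $l$, let $a_l$ be the monic polynomial whose roots are a uniformly random set of $d_l$ of the $2k_l$ nodes. At a given tableau point, $\prod_l a_l$ is nonzero with probability

$$\prod_l\frac{k_l+1}{2k_l}\le\Big(\frac34\Big)^n.$$

By the union bound, for any set of fewer than $(4/3)^n$ tableau points, some choice of the $a_l$ makes the product vanish on the whole set. Apply this to the points read.

For small $\eta>0$, the two functions $H_\pm=1/(1\pm\eta\prod_l a_l)$ have no pole on the tableau. They have the given degrees and $\rho\le2$, and both are consistent with all the answers. Their weights are not proportional, so the algorithm is wrong for one of them.

If instead the algorithm does not stop that early, the same choice gives a valid input consistent with its first $\lceil(4/3)^n\rceil-1$ answers. On that input it makes a further read. ∎
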